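\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\Aa{{\mathcal A}}
\def\Cc{{\mathcal C}}
\def\Oo{{\mathcal O}}
\def\Qq{{\mathcal Q}}
\def\Vv{{\mathcal V}}
\def\dd{{\rm d}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[The better behaved GKZ system at degenerate points]
{On the better behaved GKZ hypergeometric system at degenerate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

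\begin{abstract}
Borisov and Horja computed the dimension of the space of solutions of the
better behaved GKZ system near a generic point, as well as the orders to which
the solutions vanish there. We remove the genericity assumption. At every point
and for every parameter, the dimension lies between an Euler characteristic and
the expected value, and the orders of vanishing interlace with the generic ones
up to a shift. The shift is bounded by an explicit piecewise linear function of
the parameter, and this bound is sharp. These results follow from a Fuchsian
form of the system along a general line through the point, which depends
polynomially on the parameter.
\end{abstract}

\maketitle

\section{Introduction}

The rank of the hypergeometric system of Gelfand, Kapranov and Zelevinsky
\cite{GKZ} may jump at special values of the parameter $\beta$, see \cite{MMW}.
Borisov and Horja \cite{BH} studied a better behaved system, with one unknown
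function $\Phi_c(x_1,\ldots,x_n)$ for each element $c$ of a graded semigroup
$K$. Their main theorem describes its solutions near a non-degenerate point $x$.
For all $\beta$, they form a space of the expected dimension $V$, and their
orders of vanishing at $x$ are the degrees $k_1\leq\ldots\leq k_V$ of a
homogeneous basis of the logarithmic Jacobian ring. At a degenerate point this
ring is infinite-dimensional, and both conclusions can fail.

The goal of this paper is to find what replaces them. Let $x$ and $\beta$ be
arbitrary, let $r$ be the dimension of the space of solutions which are analytic
near $x$, and let $o_1\leq\ldots\leq o_r$ be their orders of vanishing. We prove
that
$$
\chi(x)\leq r\leq V,\qquad k_j\leq o_j\leq k_{j+V-r}+e,\qquad
0\leq e\leq \ell(\beta).
$$
Here $\chi(x)$ is the signed Euler characteristic of a hypersurface in a torus,
and $\ell$ is an explicit convex piecewise linear function which does not depend
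on $x$. For a given $x$, we have $r=\chi(x)$ and $e=0$ outside of a locally
finite union of hyperplanes in the space of parameters. At a non-degenerate
point $\chi(x)=V$ and $e=0$, so the inequalities turn into the equalities of
\cite{BH}. For every configuration and every integral $\beta$, the order
$\ell(\beta)$ is reached or exceeded at some point.

We derive all this from a structure theorem. On a general line through $x$, with
coordinate $\tau$, the system is equivalent to a Fuchsian system
$\tau y'=\Xi(\tau,\beta)y$ of size $V$. The unknown $y_j$ is a combination of
the $\Phi_c$ with $\deg c\leq k_j$. Its coefficients and the entries of $\Xi$
have no poles, either at $\tau=0$ or in $\beta$.

Let us compare this with earlier work. Holonomicity, regularity and duality of
the better behaved systems are treated in \cite{RSW2}, the regularity of the
usual system being due to Hotta \cite{Ho}. A recent version of the rank theorem,
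again at non-degenerate points, is in \cite{Fu}. At an arbitrary point, the
equality $r=\chi(x)$ for generic $\beta$ is a form of a known theorem on twisted
cohomology \cite{LS,AFST}, which we use. For special parameters, the solutions at
an arbitrary point were identified with relative homology groups by Huang, Lian,
Yau and Zhu \cite{HLYZ} and by Lee and Zhang \cite{LZ1,LZ2}. The closest result
on orders of vanishing that we know of is due to Reichelt, Sevenheck and Walther
\cite{RSW1}, who bound the roots of the $b$-functions along coordinate
hyperplanes and at a generic point.

For $\beta=0$, our upper bound on $o_j$ is what one expects from the comparison
of the Hodge and pole order filtrations by Deligne and Dimca \cite{DD}, combined
with the work of Batyrev \cite{Ba}, see also \cite{RS}. Reading a Hodge
filtration from the orders of integrals is an idea of Varchenko \cite{Va}. Our
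tools are the relative logarithmic de Rham complex of Steenbrink \cite{St} and
Katz's computation of exponents \cite{Ka}. They apply to all complex $\beta$ at
once, because in our construction $\beta$ enters only the differential of the
complex and not its terms.

The paper is organized as follows. In section \ref{sec:system} we fix the
notations and state the results. In section \ref{sec:pencil} we construct the
logarithmic complex and show that its cohomology is free. In section
\ref{sec:fuchs} we obtain the Fuchsian system and locate its exponents. In
section \ref{sec:spaces} we prove the inequalities and discuss their sharpness.
The last section lists some questions that we leave open.

\section{The better behaved GKZ system and its degenerate points}
\label{sec:system}

We work in the setting of \cite{BH}. Thus $N$ is a finitely generated abelian
group of rank $d$, $M={\rm Hom}(N,\ZZ)$, and $\Aa=(v_1,\ldots,v_n)$ is a tuple
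of elements which generate $N$ modulo torsion. There is an element $\deg\in M$
with $\deg v_i=1$ for all $i$. We write $\Delta$ for the convex hull of the
$v_i$ in $N_\RR$, $K_\RR$ for the cone over it, and $K$ for the preimage of
$K_\RR$ in $N$. For $\beta\in N_\CC$, the better behaved GKZ system is
$$
\partial_i\Phi_c=\Phi_{c+v_i},\qquad
\sum_{i=1}^n\mu(v_i)x_i\partial_i\Phi_c=\mu(\beta-c)\Phi_c
\qquad(c\in K,\ \mu\in M).
$$
The values $\lambda_c=\Phi_c(x)$ of a solution satisfy the linear equations
\begin{equation}\label{lin}
\sum_{i=1}^n x_i\lambda_{c+v_i}v_i=\lambda_c(\beta-c)\qquad(c\in K).
\end{equation}

\begin{definition}
We denote by $\Sol(x,\beta)$ the space of germs of analytic solutions at
$x\in\CC^n$, and by $F_k$ its subspace given by $\Phi_c(x)=0$ for $\deg c<k$.
The \emph{orders} at $x$ are the integers $o_1\leq\ldots\leq o_r$, where $k$ is
listed $\dim F_k/F_{k+1}$ times and $r=\dim\Sol(x,\beta)$.
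\end{definition}

Put $f=\sum_ix_i[v_i]\in\CC[K]$. The point $x$, or the element $f$, is called
\emph{non-degenerate} if the elements $f_\mu=\sum_ix_i\mu(v_i)[v_i]$, for $\mu$
in a basis of $M$, form a regular sequence. Such points form a dense Zariski
open set. For them, the graded components of the logarithmic Jacobian ring
$R(f,K)=\CC[K]/(f_\mu)$ have dimensions $h_k$ given by
$\sum_kh_kt^k=(1-t)^d\sum_{c\in K}t^{\deg c}$. We put
$$
V=\sum_kh_k={\rm vol}(\Delta)\cdot|{\rm tors}(N)|,
$$
and we let $k_1\leq\ldots\leq k_V$ be the list in which $k$ occurs $h_k$ times.
One has $k_V\leq d-1$.

\begin{theorem}[{\cite[Section 3]{BH}}]\label{BH}
If $x$ is non-degenerate, then evaluation at $x$ identifies $\Sol(x,\beta)$ with
the space of solutions of \eqref{lin}, and $F_k/F_{k+1}$ is dual to $R(f,K)_k$.
In particular, $r=V$ and $o_j=k_j$.
\end{theorem}

\begin{definition}
We view $f$ as a function on ${\rm Hom}(N,\CC^\times)$, and we denote by
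$\chi(x)$ the Euler characteristic of $\{f=1\}$ multiplied by $(-1)^{d-1}$. Let
$P\subset M_\RR$ be the set of all $\omega$ such that $\omega(v_i)\geq-1$ for
all $i$, and such that the $v_i$ with $\omega(v_i)\leq0$ span $N_\RR$. It is a
finite union of polytopes and contains $0$. We define
$$
\ell(\beta)=\max_{\omega\in P}\big(-\re\omega(\beta)\big).
$$
\end{definition}

By linear programming duality,
\begin{equation}\label{LP}
\ell(\beta)=\max_\sigma\ \min\{\deg c:\ c\in K_\RR\cap(\re\beta+\sigma)\},
\end{equation}
where $\sigma$ runs over the cones spanned by $d$ linearly independent elements
of $\Aa$. For example, $\ell(\beta)=\re\deg\beta$ if $\re\beta\in K_\RR$.

We will restrict the system to a line $x+\tau z$. Below, $\Oo$ is the ring of
regular functions on a sufficiently small Zariski neighborhood $C$ of $0$ in the
$\tau$-line, and $\Oo[\beta]$ is the ring of polynomial functions of
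$\beta\in N_\CC$ with coefficients in $\Oo$. For $a=\sum_ca_c[c]$ in
$\Oo[\beta]\otimes\CC[K]$ we put $a(\Phi)=\sum_ca_c\Phi_c(x+\tau z)$.

\begin{theorem}\label{fuchs}
Let $x\in\CC^n$ be arbitrary and let $z\in\CC^n$ be general. There exist
elements $a_j\in\Oo[\beta]\otimes\CC[K]_{\leq k_j}$, $1\leq j\leq V$, and a
$V\times V$ matrix $\Xi$ over $\Oo[\beta]$ with the following properties.
\begin{enumerate}
\item For all $\beta$ and all $\tau_0\in C\setminus\{0\}$, the map
$\Phi\mapsto y=(a_j(\Phi))_j$ is an isomorphism from $\Sol(x+\tau_0z,\beta)$
onto the space of solutions near $\tau_0$ of
\begin{equation}\label{ode}
\tau y'=\Xi(\tau,\beta)\,y.
\end{equation}
\item The eigenvalues of $\Xi(0,\beta)$ are
$e_j(\beta)=-\omega_j(\beta)-\epsilon_j$, where $\omega_j\in P\cap M_\QQ$ and
$\epsilon_j\in[0,1)\cap\QQ$ do not depend on $\beta$.
\item Exactly $\chi(x)$ of the $\omega_j$ are zero, and for these
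$\epsilon_j=0$.
\end{enumerate}
\end{theorem}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $x$ and $\beta$ be arbitrary. Let $e$ be the largest integer among
$0,e_1(\beta),\ldots,e_V(\beta)$, so that $0\leq e\leq\ell(\beta)$. Then
\begin{equation}\label{dim}
\chi(x)\leq r\leq\#\{j:\ e_j(\beta)\in\ZZ_{\geq0}\}\leq V
\end{equation}
and
\begin{equation}\label{inter}
k_j\leq o_j\leq k_{j+V-r}+e\qquad(1\leq j\leq r).
\end{equation}
\end{theorem}

\begin{remark}
It follows that $r=\chi(x)$ and $e=0$ unless $\beta$ lies on one of the
hyperplanes $e_j(\beta)\in\ZZ_{\geq0}$ with $\omega_j\neq0$. If $x$ is
non-degenerate, then $\chi(x)=V$ and there are no such hyperplanes. If
$\re\beta=0$, then $e=0$ at all points $x$.
\end{remark}

\begin{example}
Let $\Aa$ consist of the vertices of the unit square in cyclic order, so $V=2$,
and let $x=(1,1,1,1)$. Then $\chi(x)=1$, so $r=1$ for general $\beta$. For
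$\beta=0$ both solutions $\Phi_0=1$ and $\Phi_0=\log\frac{x_1x_3}{x_2x_4}$ are
analytic at $x$. Thus the dimension does jump at degenerate points.
\end{example}

\begin{remark}\label{torsion}
As in \cite[Section 4]{BH}, torsion is easily removed. Split $N=\bar N\oplus G$
with $G$ finite and $\bar N$ free, and extend the characters $\rho$ of $G$
trivially to $\bar N$. By Fourier inversion on $G$, the formula
$$
\Phi_c(x)=\sum_\rho\rho(c)\,
\Psi^\rho_{\bar c}\big(\rho(v_1)x_1,\ldots,\rho(v_n)x_n\big)
$$
identifies the system for $N$ with a direct sum of $|G|$ systems for $\bar N$.
It preserves degrees, and $h_k$ and $\chi$ are additive. So it suffices to prove
Theorem \ref{fuchs}, and the inequality $r\geq\chi(x)$, for torsion-free $N$.
We assume that $N$ is torsion-free in the next two sections.
\end{remark}

\section{The logarithmic de Rham complex of a pencil}\label{sec:pencil}

Put $m=d-1$. Let $X$ be a smooth projective toric variety of dimension $m$ whose
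fan refines the normal fan of $\Delta$. Let $B$ be its toric boundary and $L$
the line bundle given by $\Delta$. Then
$Y={\rm Spec}_X\bigoplus_{j\in\ZZ}L^j$ is a toric variety with characters $t^u$,
$u\in N$. Each $t^u$ is a rational section of $L^{\deg u}$, and the $t^{v_i}$
generate $L$. We identify $u$ with $\dd t^u/t^u$, so the logarithmic $1$-forms
on $Y$ form the sheaf $N\otimes\Oo_Y$. By Demazure vanishing and Serre duality,
for $j\geq0$ we have
\begin{equation}\label{serre}
H^m(X,L^{-j}(-B))=\CC[K]_j^\vee,\qquad H^q(X,L^{-j}(-B))=0\quad(q\neq m).
\end{equation}
The torus acts on the basis vector dual to $[c]$ as it does on $t^{-c}$.

Let $Z\to X\times\CC$ be a projective log resolution of the ideal $(f,\tau)$ and
of the divisor $(B\times\CC)+(X\times0)$, which is an isomorphism over
$\tau\neq0$. Let $B'$ be the strict transform of $B\times\CC$, let $Z_0$ be the
divisor of $\tau$, and let $E_0$ be its support. The ideal $(f,\tau)$ becomes
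$\Oo_Z(-H)$ with $0\leq H\leq Z_0$, and the sections $f$ and $\tau t^{v_i}$
generate $L(-H)$. By Bertini's theorem, for $z$ in a dense Zariski open set the
divisor of
$$
f_\tau=f+\tau g,\qquad g=\sum_iz_it^{v_i},
$$
is $H+D$, where $E=B'+D+E_0$ is a reduced divisor with simple normal crossings.
We also require that $z$ be non-degenerate. We can then choose $C$ so that
$f_\tau$ is non-degenerate for all $\tau$ in $C^*=C\setminus\{0\}$, and from now
on we replace $Z$ by its part over $C$.

For a component $\Gamma$ of $E_0$ we define $w_\Gamma=\ord_\Gamma\tau$ and
$\omega_\Gamma\in M_\QQ$ by
$$
\omega_\Gamma(u)=\frac1{w_\Gamma}\ord_\Gamma\big(t^u/f_\tau^{\deg u}\big).
$$
The inequality $H\leq Z_0$ shows that
\begin{equation}\label{slope}
\omega_\Gamma(v_i)\geq-1\quad\text{for all }i.
\end{equation}

Let $\tau\in C^*$. The form $\dd f_\tau\in N\otimes\Oo_Y$ vanishes nowhere on
$Y$, by non-degeneracy. Locally $f_\tau=\zeta\varphi$, where $\zeta$ is a
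generator of $L$ and $\varphi$ is a function on $X$, and
\begin{equation}\label{df}
\dd f_\tau=\zeta\,(\dd\varphi+\varphi\,\dd\zeta/\zeta).
\end{equation}
Hence $\{f_\tau=0\}\subset X$ is smooth and transversal to the strata of $B$.
Thus $\dd\tau/\tau$ is a nowhere vanishing section of $\Omega^1_Z(\log E)$, and
the quotient $\Omega^1_{Z/C}(\log E)$ is locally free of rank $m$. We put
$$
\Qq^p=\Omega^p_{Z/C}(\log E)(-B').
$$

Let $s$ be the rational section of $Y\times C\to X\times C$ defined by
$f_\tau=1$. Then $s^*u=\dd\log(t^u/f_\tau^{\deg u})$ is a closed section of
$\Omega^1_Z(\log E)$. The differential $\dd+s^*\beta\wedge$ turns
$\Qq^\bullet[\beta]$ into a complex of $\Oo[\beta]$-modules. We denote by
$\Qq_k$ its quotient which consists of the terms of degree at most $k$.

To relate $\Qq_k$ to the equations \eqref{lin}, consider on $X\times C$ the
complex with terms $\bigoplus_{j\in\ZZ}\wedge^pN\otimes L^{-j}(-B)[\beta]$. Its
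sections are forms on $Y\times C$ relative to $C$, and we give it the
differential
$$
\nabla=\dd+\beta\wedge{}-\dd f_\tau\wedge{}.
$$
The summands with $j<0$ form a subcomplex, and so do those with $j+p>k$. We
denote by $\Cc_k$ the quotient by their sum, so that
$$
\Cc_k^p=\bigoplus_{0\leq j\leq k-p}\wedge^pN\otimes L^{-j}(-B)[\beta].
$$
By \eqref{serre}, $R\Gamma(\Cc_k)$ is represented by the complex
$H^m(\Cc_k^\bullet)$ of free $\Oo[\beta]$-modules, which starts in degree $m$.
Its first term consists of the collections $(\lambda_c)_{\deg c\leq k}$, and its
first differential sends such a collection to
\begin{equation}\label{first}
\Big(\lambda_c(\beta-c)-\sum_i(x_i+\tau z_i)\lambda_{c+v_i}v_i\Big)_{\deg c<k}.
\end{equation}
Since $s^*\dd f_\tau=0$, applying $s^*$ to the summand with $j=0$ gives a map of
complexes from $\Cc_k$ to the direct image of $\Qq_k$.

\begin{lemma}\label{generic}
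Over $C^*$ the map $\Cc_k\to\Qq_k$ is a quasi-isomorphism. On the fiber over a
point of $C^*$, the space $H^q(\Qq^p)$ has dimension $h_p$ if $p+q=m$ and is
zero otherwise.
\end{lemma}

\begin{proof}
Filter $\Cc_k$ by $j+p$ and $\Qq_k$ by $p$. For the first claim it suffices to
show that for all $p$ the sequence
$$
0\to L^{-p}(-B)\to N\otimes L^{1-p}(-B)\to\ldots\to
\wedge^pN\otimes\Oo_X(-B)\to\Qq^p\to0
$$
is exact. Here the last map is $s^*$ and the others are $-\dd f_\tau\wedge$. As
$\dd f_\tau$ vanishes nowhere, this truncated Koszul complex resolves the $p$-th
exterior power of $(N\otimes\Oo_X)/L^{-1}\dd f_\tau$, twisted by $-B$. We have
$s^*(\dd\zeta/\zeta)=-\dd\varphi/\varphi$, so by \eqref{df} the map $s^*$
identifies this quotient with $\Omega^1_X(\log(B+D))$. This proves the
exactness, both over $C^*$ and on each fiber.

By \eqref{serre}, the cohomology of $\Qq^p$ on a fiber is then computed by the
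dual of the degree $p$ part of the Koszul complex of the $(f_\tau)_\mu$ on
$\CC[K]$, which starts in degree $m-p$. The second claim follows from the
non-degeneracy of $f_\tau$.
\end{proof}

The key point is that the second claim persists at $\tau=0$. This is a variant
of Steenbrink's local freeness theorem \cite{St}. We deduce it from the
following consequence of Deligne's theory, see \cite[Theorem 3.2]{EV}. If
$\bar E$ is a simple normal crossing divisor on a smooth projective variety and
$\bar A$ is a sum of some of its components, then the Hodge to de Rham spectral
sequence of $\Omega^\bullet(\log\bar E)(-\bar A)$ degenerates at the first page.

\begin{proposition}\label{free}
The $\Oo$-module $H^q(Z,\Qq^p)$ is free of rank $h_p$ if $p+q=m$ and is zero
otherwise.
\end{proposition}

\begin{proof}
Let $A$ be either $B'$ or $D+E_0$, and put
$$
\Omega_A^p=\Omega^p_Z(\log E)(-A),\qquad
\Omega^p_{A/C}=\Omega^p_{Z/C}(\log E)(-A).
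$$
There are exact sequences
\begin{equation}\label{ses}
0\to\Omega^{p-1}_{A/C}\to\Omega^p_A\to\Omega^p_{A/C}\to0 .
\end{equation}
Since $\Omega^m_{Z/C}(\log E)\cong\Omega^{m+1}_Z(E)$, the sheaves
$\Omega^p_{B'/C}$ and $\Omega^{m-p}_{(D+E_0)/C}$ are Serre dual on every fiber,
including $Z_0$. So for both choices of $A$, Lemma \ref{generic} shows that
$H^q(\Omega^p_{A/C})$ vanishes on the fibers over $C^*$ unless $p+q=m$.

We first claim that $H^q(Z,\Omega^p_A)=0$ for $p+q>m+1$. Consider
$\Omega_A^\bullet$ with the untwisted differential, in the analytic topology.
It computes the cohomology of the complement of $E-A$ relative to $A$. Its
direct image on $C^*$ is a local system placed in degree $m$. Its direct image
on $C$ is the derived pushforward of this local system if $A=B'$, and the
extension by zero if $A=D+E_0$. Constructible sheaves on the affine curves $C^*$
and $C$ have no cohomology above degree one. Hence
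$\HH^i(Z,\Omega_A^\bullet)=0$ for $i>m+1$.

Extend $Z\to C$ to a map $\bar Z\to\PP^1$ with $\bar Z$ smooth and projective,
so that $\bar E=E\cup(\bar Z\setminus Z)$ has simple normal crossings. Let
$\bar A$ be the closure of $A$. The complex
$\Omega^\bullet_{\bar Z}(\log\bar E)(-\bar A)$ has the same hypercohomology as
$\Omega_A^\bullet$, so the degeneration gives
$$
H^q(\bar Z,\Omega^p_{\bar Z}(\log\bar E)(-\bar A))=0\qquad(p+q>m+1).
$$
By the Leray spectral sequence, the $q$-th direct image of this sheaf on $\PP^1$
has no global sections. By \eqref{ses} it vanishes on $C^*$, so it has finite
support. It is therefore zero, which proves the claim.

For $p+q>m$, the claim and \eqref{ses} give a surjection
$$
H^{q-1}(Z,\Omega^{p+1}_{A/C})\to H^q(Z,\Omega^p_{A/C}).
$$
By descending induction on $p$ we get $H^q(Z,\Omega^p_{A/C})=0$ for $p+q>m$.
The long exact sequence of multiplication by $\tau$ gives the same vanishing on
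$Z_0$. Using both choices of $A$ and Serre duality, we conclude that
$H^q(Z_0,\Qq^p/\tau\Qq^p)=0$ for $p+q\neq m$. The proposition now follows from
cohomology and base change.
\end{proof}

\section{The Fuchsian system and its exponents}\label{sec:fuchs}

For an algebra $\Lambda$ over $\Oo[\tau^{-1}][\beta]$, let $J(\Lambda)$ be the
module of solutions $\lambda\in\Lambda^K$ of \eqref{lin} at the point
$x+\tau z$. We view them as linear functions on $\Lambda\otimes\CC[K]$. Suppose
that $\Lambda$ has a derivation which extends $\partial/\partial\tau$. We then
put
$$
(\theta\lambda)_c=\tau\Big(\lambda_c'-\sum_iz_i\lambda_{c+v_i}\Big).
$$
Differentiating \eqref{lin} shows that $\theta$ preserves $J(\Lambda)$. We call
$\lambda$ \emph{flat} if $\theta\lambda=0$. The restriction to our line of a
solution of the GKZ system is flat.

\begin{proposition}\label{lattice}
There exist $a_j\in\Oo[\beta]\otimes\CC[K]_{\leq k_j}$ and a matrix $\Xi$ over
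$\Oo[\beta]$ such that, for all $\Lambda$, the map
$\lambda\mapsto y=(\lambda(a_j))_j$ is an isomorphism $J(\Lambda)\to\Lambda^V$,
which sends $\theta\lambda$ to $\tau y'-\Xi y$ whenever $\theta$ is defined. The
eigenvalues of $\Xi(0,\beta)$ are $-\omega_j(\beta)-\epsilon_j$, where each
$\omega_j$ is one of the $\omega_\Gamma$ and $\epsilon_j\in[0,1)\cap\QQ$.
\end{proposition}

\begin{proof}
By Proposition \ref{free}, the hypercohomology of $\Qq_k$ is concentrated in
degree $m$. The module $\Vv_k=\HH^m(Z,\Qq_k)$ is free over $\Oo[\beta]$, and
$\Vv_k\to\Vv_{k-1}$ is surjective with free kernel of rank $h_k$. Put
$\Vv=\Vv_m$, so $\Vv_k=\Vv$ for $k\geq m$. Choose a basis $y_1,\ldots,y_V$ of
the dual of $\Vv$ such that $y_j$ factors through $\Vv_{k_j}$.

The map $s^*$ gives a morphism $R\Gamma(\Cc_k)\to\Vv_k[-m]$ in the derived
category of $\Oo[\beta]$-modules. Its source is represented by a bounded complex
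of free modules, so the morphism is induced by a map of complexes, that is, by a
linear map
$$
\Oo[\beta]\otimes\CC[K]_{\leq k}^\vee\to\Vv_k .
$$
For $k=k_j$, its composition with $y_j$ is an element $a_j$ of
$\Oo[\beta]\otimes\CC[K]_{\leq k_j}$. After inverting $\tau$, our map of
complexes is a quasi-isomorphism by Lemma \ref{generic}. It is then a homotopy
equivalence, so it remains one after tensoring with $\Lambda$. Hence for each
$k\geq m$ the $a_j$ identify the kernel of \eqref{first} over $\Lambda$ with
$\Lambda^V$. In the limit we get $J(\Lambda)\cong\Lambda^V$.

Now repeat the construction of $\Cc_k$, $\Qq_k$ and $s^*$ with absolute forms.
That is, replace $N$ by $N\oplus\ZZ\,\dd\tau/\tau$, replace $\Qq^p$ by
$\Omega^p_Z(\log E)(-B')$, and let $\dd$ be the total differential. Separating
the multiples of $\dd\tau/\tau$, we obtain an extension of $\Cc_k$ by
$\Cc_{k-1}[-1]$, an extension of $\Qq_k$ by $\Qq_{k-1}[-1]$, and a map from the
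first to the second. Take $k>m$. The connecting homomorphism of the first
extension is $\tau(\partial_\tau-g)=\theta$. That of the second is an
endomorphism of $\Vv$ which satisfies the Leibniz rule for $\tau\partial_\tau$.
We also call it $\theta$. In our coordinates it has the form
$\tau\partial_\tau-\Xi$, where $\Xi$ has entries in $\Oo[\beta]$. This proves
the first statement.

For the eigenvalues we follow Katz \cite{Ka}. Fix $\beta$. The matrix
$-\Xi(0,\beta)$ describes the action of $\theta$ on
$\HH^m(Z_0,\Qq^\bullet/\tau\Qq^\bullet)$, which may be computed in the analytic
topology. This action is the connecting homomorphism of a short exact sequence
of complexes of sheaves. So it is compatible with the spectral sequence that
starts from the cohomology sheaves of $\Qq^\bullet/\tau\Qq^\bullet$.

Near a point of $Z_0$, choose coordinates $u_i$ such that $E$ is a union of
coordinate hyperplanes and $\tau=\prod_{i\in I}u_i^{w_i}$. Here $u_i=0$, for
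$i\in I$, defines a component $\Gamma_i$ of $E_0$. After conjugating the
differential by an invertible function, we may assume that $s^*\beta$ is a
constant linear combination of the $\dd u_i/u_i$. For $i\in I$, the vector field
$\xi_i=w_i^{-1}u_i\,\partial/\partial u_i$ lifts $\tau\partial_\tau$. By
Cartan's formula, the operator
$$
\theta_i={\rm Lie}_{\xi_i}+\omega_{\Gamma_i}(\beta)
$$
induces $\theta$ on the cohomology sheaves. The standard logarithmic frame of
$\Qq^\bullet$ is invariant under the $\xi_i$, so the operator
$$
\prod_{i\in I}\ \prod_{l=0}^{w_i-1}
\big(\theta_i-\omega_{\Gamma_i}(\beta)-l/w_i\big)
$$
kills all monomials which are not divisible by $\tau$. It follows that the
product of $\theta-\omega_\Gamma(\beta)-l/w_\Gamma$ over all $\Gamma$ and all
$0\leq l<w_\Gamma$ is zero on the cohomology sheaves, hence nilpotent on the
hypercohomology. Thus the polynomial $\det(T-\Xi(0,\beta))$ in $T$ and $\beta$
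vanishes only on the hyperplanes $T=-\omega_\Gamma(\beta)-l/w_\Gamma$. So it is
a product of the corresponding linear factors.
\end{proof}

Part (1) of Theorem \ref{fuchs} follows, because $\Phi\mapsto y(\tau_0)$ is
bijective by Theorem \ref{BH} and Proposition \ref{lattice}. We also see that on
$J(\Lambda)$
\begin{equation}\label{inverse}
\lambda_c=\sum_jb_{c,j}\,y_j\qquad\text{with fixed }\
b_{c,j}\in\Oo[\tau^{-1}][\beta].
\end{equation}

The next lemma says that one general line detects the solutions at $x$. The
convergence statement in it also follows from regular holonomicity.

\begin{lemma}\label{line}
For all $x$ and $\beta$, restriction to the line and evaluation at $\tau=0$ give
isomorphisms between $\Sol(x,\beta)$, the space of flat elements of
$J(\CC((\tau)))$ with all $\lambda_c\in\CC[[\tau]]$, and the space of solutions
of \eqref{lin} at $x$.
\end{lemma}

\begin{proof}
By Taylor's formula, the solutions of \eqref{lin} correspond bijectively to the
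formal solutions $\Phi$ of the GKZ system at $x$, and a flat $\lambda$ without
poles is determined by $\lambda(0)$. It remains to show that a formal solution
converges. All $\Phi_c$ are derivatives of finitely many of them, so we may fix
$c$. Let $\phi_l$ be the homogeneous component of $\Phi_c$ of degree $l$.

Formal power series solutions of a Fuchsian system converge. So by Proposition
\ref{lattice} and \eqref{inverse}, the sequence $|\phi_l(z)|^{1/l}$ is bounded
for each $z$ in a dense Zariski open set. By Baire's theorem it is uniformly
bounded on some ball. Since $\phi_l$ has degree $l$, Cauchy's estimates then
bound it uniformly on the unit ball about the origin. Hence $\sum_l\phi_l$
converges near the origin.
\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{fuchs}]
Call $\beta$ \emph{irrational} if $\mu(\beta)\notin\QQ$ for all nonzero
$\mu\in M$, and fix such a $\beta$. Consider the flat $\lambda$ whose entries
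are multivalued analytic functions on a small punctured disc. These entries are
series in $\tau^\alpha(\log\tau)^l$. We write $\ord$ for the smallest real part
of an exponent $\alpha$ that occurs. Recall that all exponents in a solution of
\eqref{ode} lie in $\bigcup_j(e_j(\beta)+\ZZ_{\geq0})$. For $\omega\in M_\QQ$,
let $S_\omega$ be the space of flat $\lambda$ whose exponents lie in
$-\omega(\beta)+\QQ$. Its dimension is the number of $j$ with $\omega_j=\omega$.

Let $\lambda\in S_\omega$ and $\gamma\in K$. The collection
$(\lambda_{\gamma+c})_{c\in K}$ is flat for the parameter $\beta-\gamma$, which
is also irrational, and its exponents lie in $-\omega(\beta-\gamma)+\QQ$. So the
corresponding solution of \eqref{ode} has order greater than
$\re\omega(\gamma-\beta)-1$. Apply \eqref{inverse} to it with $c=0$. The pole
orders of the $b_{0,j}(\tau,\beta-\gamma)$ are bounded independently of
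$\gamma$, so there is a constant $C_1$ such that
\begin{equation}\label{growth}
\ord\lambda_\gamma\geq\omega(\gamma)-C_1\qquad\text{for all }\gamma\in K.
\end{equation}

Suppose that $\omega=\omega_j$ is not in $P$. By \eqref{slope}, there is then a
nonzero $\mu\in M$ which vanishes on all $v_i$ with $\omega(v_i)\leq0$. Choose
$\delta>0$ smaller than all positive $\omega(v_i)$, and take a nonzero
$\lambda\in S_\omega$. By \eqref{growth}, the infimum $\iota$ of
$\ord\lambda_c-\omega(c)$ over $c\in K$ is finite. Equations \eqref{lin} give
$$
\mu(\beta-c)\lambda_c=\sum_{\omega(v_i)>0}(x_i+\tau z_i)\mu(v_i)\lambda_{c+v_i},
$$
and $\mu(\beta-c)\neq0$. Hence $\iota\geq\iota+\delta$. This contradiction
proves (2).

Now let $\lambda\in S_0$. All derivatives of $\lambda_c$ are constant linear
combinations of the $\lambda_\gamma$, so by \eqref{growth} they all have order
at least $-C_1$. This is only possible if $\lambda_c$ is holomorphic at $0$. So
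$\epsilon_j=0$ whenever $\omega_j=0$, and by Lemma \ref{line}
\begin{equation}\label{count}
\dim\Sol(x,\beta)=\#\{j:\omega_j=0\}\qquad\text{for all irrational }\beta.
\end{equation}

It remains to identify this number with $\chi(x)$. By Lemma \ref{line}, the
space $\Sol(x,\beta)$ is dual to $\CC[K]/\sum_\mu D_\mu\CC[K]$, where the
commuting operators $D_\mu$ are given by $D_\mu[c]=(f_\mu+\mu(c-\beta))[c]$. We
may replace $K$ by $N$ in this quotient. Indeed, one passes from $K$ to $N$ by
repeatedly relaxing one facet inequality from $\nu(c)\geq-l+1$ to
$\nu(c)\geq-l$. On the quotient spanned by the new monomials $D_\nu$ acts by the
nonzero scalar $-l-\nu(\beta)$, so the Koszul homology of the $D_\mu$ does not
change.

If $f=0$, then the quotient is zero, as is $\chi(x)$. Otherwise, let
$U=\{f=1\}$, which is isomorphic to the complement of $\{f=0\}$ in the torus of
$X$, and let $b=\deg\beta$. The map
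$$
[c]\mapsto\frac{t^c|_U}{\Gamma(b+1-\deg c)}
$$
identifies $\CC[N]/D_{\deg}\CC[N]$ with $\CC[U]$. It turns the $D_\mu$ into the
invariant vector fields of the torus, conjugated by $t^{-\beta}f^b$. So our
quotient is the top cohomology of the algebraic de Rham complex of $U$ with the
differential $\dd+\dd\log(t^{-\beta}f^b)\wedge$. For generic exponents this
cohomology has dimension $(-1)^m$ times the Euler characteristic of $U$, see
\cite[Theorem 1.1]{AFST}. Together with \eqref{count} this proves (3).
\end{proof}

\section{Spaces of solutions at an arbitrary point}\label{sec:spaces}

\begin{proof}[Proof of Theorem \ref{main}]
The bound $e\leq\ell(\beta)$ follows from part (2) of Theorem \ref{fuchs}.

We first prove that $r\geq\chi(x)$. We may assume that $N$ is torsion-free. By
Lemma \ref{line}, $\Sol(x,\beta)$ is the space of solutions
$y=\sum_{l\geq0}y^{(l)}\tau^l$ of \eqref{ode} for which none of the series
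\eqref{inverse} has a pole. Let $\beta$ vary in a ball. There is an $l_0$ such
that $l-\Xi(0,\beta)$ is invertible on this ball for all $l>l_0$. Then
\eqref{ode} expresses each $y^{(l)}$ linearly through
$y^{(0)},\ldots,y^{(l_0)}$, with coefficients holomorphic in $\beta$. So
$\Sol(x,\beta)$ is cut out in a fixed finite-dimensional space by linear
equations which are holomorphic in $\beta$, and its dimension is upper
semicontinuous. By \eqref{count} it equals $\chi(x)$ on a dense set, so it is at
least $\chi(x)$ everywhere.

Next we prove the upper bounds. If $\Phi\in\Sol(x,\beta)$ is nonzero, then
$y=(a_j(\Phi))_j$ is nonzero and holomorphic at $0$. Write $y=\tau^lv+\ldots$
with $v\neq0$. By \eqref{ode}, the leading vector $v$ is an eigenvector of
$\Xi(0,\beta)$ with eigenvalue $l$. In particular $0\leq l\leq e$. Filter a
subspace of $\Sol(x,\beta)$ by $l$. Its graded pieces embed into different
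eigenspaces, so its leading vectors span a space of the same dimension. Applied
to the whole space, this completes the proof of \eqref{dim}.

If $\Phi\in F_k$, then $\Phi_c$ vanishes at $x$ to order at least $k-\deg c$.
So $y_i$ vanishes to order at least $k-k_i$, and the $i$-th coordinate of the
leading vector is zero whenever $k-k_i>e$. Therefore
$$
\dim F_k\leq\#\{i:\ k_i\geq k-e\}.
$$
For $k=o_j$ the left hand side is at least $r-j+1$. This gives
$k_{j+V-r}\geq o_j-e$.

Finally, consider the matrix of functions $\Phi_c$, where $\deg c\leq k$ and
$\Phi$ runs over a basis of $\Sol(x,\beta)$. Its rank at $x$ is
$\#\{j:o_j\leq k\}$. This does not exceed its rank at a nearby non-degenerate
point, which is at most $\#\{j:k_j\leq k\}$ by Theorem \ref{BH}. Hence
$o_j\geq k_j$.
\end{proof}

The upper bound extends to the solutions which are singular at $x$. As before,
we write $\ord$ for the real order at $\tau=0$ of a function continued along the
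punctured line.

\begin{corollary}
Let $\alpha\in\RR$. The solutions $\Phi\in\Sol(x+\tau_0z,\beta)$ such that
$\ord\Phi_c\geq\alpha-\deg c$ for all $c\in K$ form a space of dimension at most
$\#\{j:k_j\geq\alpha-\ell(\beta)\}$.
\end{corollary}

\begin{proof}
Put $\ell=\ell(\beta)$, and let $W(\tau)$ be a fundamental matrix of
\eqref{ode}. Its inverse solves the adjoint Fuchsian system, whose exponents
have real parts at least $-\ell$. So $W^{-1}=O(\tau^{-\ell-\eta})$ as
$\tau\to0^+$, for every $\eta>0$. Suppose that our space, viewed inside $\CC^V$
by means of $W$, has larger dimension than claimed. Then for each small $\tau>0$
it contains a unit vector $v$ with $(W(\tau)v)_j=0$ whenever
$k_j\geq\alpha-\ell$. The remaining coordinates have order at least
$\alpha-k_j>\ell$. So they are $O(\tau^{\ell+\delta})$ for some $\delta>0$,
uniformly in $v$. We get $1=\|v\|=O(\tau^{\delta-\eta})$, which is absurd for
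$\eta<\delta$.
\end{proof}

We now show that $\ell$ is the right function for every configuration.

\begin{proposition}\label{sharp}
Let $\beta$ be in the image of $N$. The largest order of a solution, taken over
all $x\in\CC^n$, lies between $\ell(\beta)$ and $\ell(\beta)+k_V$.
\end{proposition}

\begin{proof}
The upper bound is contained in Theorem \ref{main}. For the lower bound, lift
$\beta$ to $N$ and take a cone $\sigma$ which attains the maximum in \eqref{LP}.
Among the sets $I$ of indices of generators of $\sigma$, choose a minimal one
for which
$$
S=K\cap\Big(\beta+\sum_{i\in I}\ZZ_{\geq0}v_i\Big)
$$
is nonempty. It exists because the sum of the generators of $\sigma$ is interior
to $K_\RR$. By minimality, every $c=\beta+\sum_{i\in I}n_iv_i$ in $S$ has all
$n_i\geq1$. For such $c$ we put
$$
\lambda_c=\prod_{i\in I}(-1)^{n_i}(n_i-1)!,
$$
and we put $\lambda_c=0$ outside of $S$. Let $x_i=1$ for $i\in I$ and $x_i=0$
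otherwise.

If $c\in S$, then $\lambda_{c+v_i}=-n_i\lambda_c$ for $i\in I$, so \eqref{lin}
holds. If $c\in K\setminus S$, then no $c+v_i$ with $i\in I$ lies in $S$, and
both sides of \eqref{lin} vanish. By Lemma \ref{line} and Remark \ref{torsion},
$\lambda$ comes from a nonzero analytic solution at $x$. Its order is the
smallest degree of an element of $S$, which is at least $\ell(\beta)$ by
\eqref{LP}.
\end{proof}

In particular, for no $\Aa$ can $\ell$ be replaced by a smaller continuous
positively homogeneous function of $\re\beta$, even if an additive constant is
allowed. The next two examples attain the upper bounds exactly.

\begin{example}
Let $N=N'\oplus\ZZ v_n$, with $v_1,\ldots,v_{n-1}$ an arbitrary configuration in
$N'$. The $k_j$ are the same for $N$ and for $N'$. Let $\beta=bv_n$ with
$b\in\ZZ_{\geq0}$, so $\ell(\beta)=b$. Let $x_n=0$, and let
$(x_1,\ldots,x_{n-1})$ be non-degenerate. The solutions are the products of
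$x_n^b$ with the solutions for $N'$ with parameter zero. Thus $r=V$ and
$o_j=k_j+\ell(\beta)$ for all $j$.
\end{example}

\begin{example}
Let $v_i=(i-1,1)$ for $i=1,2,3$, so $(k_1,k_2)=(0,1)$. Let $x=(1,-2,1)$ and
$\beta=bv_2$ with $b\in\frac12+\ZZ_{\geq0}$, so $\ell(\beta)=b$. The integral of
$(x_1+x_2t+x_3t^2)^b\,t^{-b-1}\dd t$ between the two roots near $t=1$ is the
component $\Phi_0$ of a solution. It equals $(x_2^2-4x_1x_3)^{b+1/2}$ times an
invertible analytic function. So the largest order at $x$ is
$k_2+\lfloor\ell(\beta)\rfloor$.
\end{example}

\section{Further comments and open problems}

When $e=0$, Theorem \ref{main} says that every initial sum and every final sum
of the sequence $\dim F_k/F_{k+1}$ is bounded by the corresponding sum of the
$h_k$. It is natural to ask whether $\dim F_k/F_{k+1}\leq h_k$ holds for each
$k$ separately. We have neither a proof nor a counterexample.

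The dimension $r$ can exceed $\chi(x)$ only on the hyperplanes
$e_j(\beta)\in\ZZ_{\geq0}$ with $\omega_j\neq0$, but it need not do so
everywhere on them. It would be interesting to describe the exact jumping locus
at a degenerate point, as \cite{MMW} does for the usual GKZ system at a generic
one.

\end{document}
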